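\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Ladder operators on Zoll manifolds]{Ladder operators and the spectral function\\ on Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplace spectrum of a Zoll manifold splits into clusters. Canzani, Galkowski and Keeler found the asymptotics of the projector onto $N$ consecutive clusters, with all derivatives, near a point with few short geodesic loops, and the asymptotics of its rank. We give a short proof of both results. The assumption on loops yields an explicit eigenfunction of the geodesic flow that is close to $1$ over the given point. Its quantization carries the $\ell$-th cluster to the $(\ell+N)$-th. The cluster projectors are therefore asymptotically $N$-periodic in $\ell$ near that point, and H\"ormander's local Weyl law determines their mean. The counting result follows by integration. The original statements need a divisibility condition on $N$, which we supply and show cannot be omitted.
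\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge2$, and let $\{\varphi_j\}$ be an orthonormal basis of $L^2(M)$ with $-\Delta_g\varphi_j=\lambda_j^2\varphi_j$ and $\lambda_j\ge0$. Write $\mathcal N(I)$ for the number of $j$ with $\lambda_j\in I$. Weyl's law determines $\mathcal N([0,\lambda])$ up to an error $O(\lambda^{n-1})$ \cite{Hor68}. This error is as large as the number of eigenvalues in a window of bounded length, and asymptotics in such windows depend on the geodesic flow $\Phi_t:S^*M\to S^*M$.

As in \cite{CGK}, we call $(M,g)$ a \emph{Zoll manifold} with minimal common period $T$ if $T$ is the least positive time for which $\Phi_T$ is the identity. Individual geodesics may close earlier or cross themselves. The $\lambda_j$ then gather around the points
\[
\nu_\ell:=\frac{2\pi}{T}\Big(\ell+\frac{\mathfrak a}{4}\Big),
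\]
where $\mathfrak a$ is the Maslov index of the trajectories of length $T$ \cite{DG75,Wei77,CV79}. We allow $M$ to be disconnected, with the understanding that its components share the index $\mathfrak a$.

Duistermaat and Guillemin \cite{DG75} counted the eigenvalues in one cluster when almost every trajectory has least period $T$. Canzani, Galkowski and Keeler \cite{CGK} treated general Zoll manifolds by adding consecutive clusters. The purpose of this article is to give a short proof of their two theorems. The first concerns the counting function.

\begin{thm}\label{t:count}
Let $(M,g)$ be a Zoll manifold of dimension $n\ge2$ with minimal common period $T$. Let $T_i$ be the minimal common periods of its components, and let $N_0$ be the least common multiple of the integers $T/T_i$. If $N$ is a positive multiple of $N_0$ and $0<\w<\frac{2\pi}T$, then, as $\ell\to\infty$,
\begin{equation}\label{e:count}
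\sum_{j=0}^{N-1}\mathcal N([\nu_{\ell+j}-\w,\nu_{\ell+j}+\w])
=\frac{2\pi N}{T}\,\frac{\vol(\mathbb S^{n-1})\vol_g(M)}{(2\pi)^n}\,\nu_\ell^{n-1}+o(\nu_\ell^{n-1}).
\end{equation}
In particular, if $M$ is connected, \eqref{e:count} holds for every $N\ge1$.
\end{thm}

The second and finer theorem concerns the spectral projectors, whose kernels
\[
\Pi_I(x,y):=\sum_{\lambda_j\in I}\varphi_j(x)\overline{\varphi_j(y)}
\]
are, after normalization, the covariances of monochromatic random waves. Their Euclidean model is the function
\begin{equation}\label{e:bessel}
\J(|v|):=\frac1{(2\pi)^n}\int_{\mathbb S^{n-1}}e^{i\langle v,\omega\rangle}\,d\omega
=\frac1{(2\pi)^{n/2}}\frac{J_{\frac{n-2}2}(|v|)}{|v|^{\frac{n-2}2}},\qquad v\in\R^n.
\end{equation}
Building on \cite{Saf88,SZ02}, Canzani and Hanin \cite{CH15,CH18} showed that $\J$ describes the projector onto a window of fixed length near any point to which almost no geodesic returns. They conjectured the same for the clusters of a Zoll manifold. When all geodesics are simple and have length $T$, the diagonal case is due to Zelditch \cite{Zel97}.

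Let $\gamma_\rho$ be the unit speed geodesic with initial data $\rho\in S^*M$. For an integer $N\ge1$, set
\[
\mathscr L_N(x):=\big\{\rho\in S_x^*M:\ \gamma_\rho(t)=x\ \text{ for some } t\notin\tfrac TN\Z\big\}.
\]

\begin{thm}\label{t:kernel}
Let $(M,g)$ be a Zoll manifold of dimension $n\ge2$ with minimal common period $T$. Let $N\ge1$ and $0<\w<\frac{2\pi}T$, and put
\[
R_\ell(x,y):=\frac1N\sum_{j=0}^{N-1}\Pi_{[\nu_{\ell+j}-\w,\nu_{\ell+j}+\w]}(x,y)-\frac{2\pi}T\,\nu_\ell^{n-1}\J\big(\nu_\ell\, d_g(x,y)\big).
\]
If $\mathscr L_N(x_0)$ has measure zero in $S_{x_0}^*M$, then for all multi-indices $\alpha,\beta$,
\begin{equation}\label{e:kernel}
\lim_{\delta\to0^+}\limsup_{\ell\to\infty}\sup_{x,y\in B(x_0,\delta)}
\nu_\ell^{1-n-|\alpha|-|\beta|}\,\big|\partial_x^\alpha\partial_y^\beta R_\ell(x,y)\big|=0.
\end{equation}
\end{thm}

We deduce Theorem~\ref{t:count} from Theorem~\ref{t:kernel}, and the deduction also gives the following.

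\begin{cor}\label{c:ae}
On a connected Zoll manifold, \eqref{e:kernel} holds with $N=1$ at almost every point $x_0$.
\end{cor}

Our statements differ from those of \cite{CGK} in that divisibility replaces an inequality.\footnote{All references to \cite{CGK} are to the arXiv text. We have not compared its statements with those of the journal version.} Theorem~1 there asserts \eqref{e:count} for all $N\ge N_0$, for some $N_0<T/\inj(M)$. For connected $M$ we obtain this with $N_0=1$; for disconnected $M$ it can fail. Theorem~2 there permits loops at the times $pT/q$ with $q\le N$, whereas its proof treats $q\mid N$, as we do. Nothing is lost by this change. In Section~\ref{s:sharp} we give a counterexample to the version with $q\le N$, and prove that every case in which that version is true is a case of Theorem~\ref{t:kernel}.

\subsection{Comments on the proof}
The only earlier proof of Theorem~\ref{t:kernel} that we know is the one in \cite{CGK}. It smooths the projector and follows the wave kernel for arbitrarily long times. Separate arguments then handle the multiples of $T$, the rational looping times, the remaining loops, and the removal of the smoothing.

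We instead compare the cluster projectors $\Pi_\ell$ with one another. Take $T=2\pi$. The hypothesis says that the rule $a(\Phi_t\rho)=e^{iNt}$, for $\rho\in S^*_{x_0}M$, is consistent along almost every geodesic from $x_0$. An explicit formula gives smooth functions with $a\circ\Phi_t=e^{iNt}a$ that are close to $1$ on $S^*_{x_0}M$. An operator $A$ with symbol $a$ satisfies $\Pi_{\ell+N}A\approx A\Pi_\ell$ and acts almost as the identity at $x_0$. Hence $\Pi_{\ell+N}\approx\Pi_\ell$ near $(x_0,x_0)$. The mean of $N$ clusters then agrees with the mean of any number of blocks of $N$ clusters, and over many blocks the error in the general Weyl law is negligible.

Beyond three classical facts, stated in Section~\ref{s:background}, the argument uses one commutator, a Sobolev inequality and Cauchy--Schwarz. It computes no oscillatory integral and needs no information about the wave kernel at subperiodic times. Derivatives are recovered at the end by interpolation.

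Several ingredients are borrowed. Quantizing functions that oscillate along the flow in order to shift the spectrum goes back to Helton \cite{Hel77}. On Zoll manifolds such operators arise as the nonzero Fourier modes in Weinstein's averaging method \cite{Wei77}, and they are used for Szeg\H{o} theorems in \cite{GO97,Gio02}. Discarding an operator whose symbol is small in $L^2(S_x^*M)$ is a device of \cite{SZ02,STZ11}. The idea of adding $N$ clusters is from \cite{CGK}. What we add is the choice of symbol in Lemma~\ref{l:symbol} and the resulting reduction of the theorem to periodicity in $\ell$.

\subsection{Organization of the paper}
Section~\ref{s:background} lists the results we quote, and Section~\ref{s:ladder} constructs the ladder operators. Theorems~\ref{t:kernel} and~\ref{t:count} are proved in Sections~\ref{s:kernel} and~\ref{s:count}. Section~\ref{s:sharp} compares our hypotheses with those of \cite{CGK} and is not used in the proofs.

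\section{Classical estimates for the spectral projector}\label{s:background}

Both theorems are invariant under rescaling of $g$, so from now on $T=2\pi$ and $\nu_\ell=\ell+\frac{\mathfrak a}4$. Let $\Psi^m$ denote the classical pseudodifferential operators of order $m$ on $M$. We regard principal symbols of order zero as functions on $S^*M$. Put
\[
P:=\sqrt{-\Delta_g}\in\Psi^1,\qquad \|u\|_{H^s}:=\|(1+P)^su\|_{L^2},\qquad
\Pi_\ell:=\Pi_{(\nu_\ell-\frac12,\,\nu_\ell+\frac12]}.
\]

The first two facts hold on every closed manifold. They come from the wave kernel near time zero and carry no information about loops.

\smallskip
\noindent\emph{The local Weyl law} (\cite[Theorem 4.4]{Hor68}; see \cite[\S1]{CH18} for this form). There are $\delta_0,C_0>0$ such that for $\lambda\ge1$ and $d_g(x,y)<\delta_0$,
\begin{equation}\label{e:weyl}
\Big|\Pi_{[0,\lambda]}(x,y)-\int_0^\lambda\mu^{n-1}\J\big(\mu\, d_g(x,y)\big)\,d\mu\Big|\le C_0\lambda^{n-1}.
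\end{equation}

\smallskip
\noindent\emph{The bound on unit windows} (\cite[Lemma 2.3 and (2.13)]{STZ11}). There is $C_1$, depending only on $(M,g)$, such that for every $B\in\Psi^0$ with principal symbol $b$ there is $C_B$ with
\begin{equation}\label{e:window}
\sum_{|\lambda_j-\lambda|\le1}|B\varphi_j(x)|^2\le C_1\|b\|_{L^2(S_x^*M)}^2\,\lambda^{n-1}+C_B\lambda^{n-2},
\qquad x\in M,\ \lambda\ge1.
\end{equation}
Taking $B=\chi\,\partial^\alpha(1+P)^{-|\alpha|}$, with $\chi$ a cutoff to a chart, and using Cauchy--Schwarz, we get
\begin{equation}\label{e:apriori}
|\partial_x^\alpha\partial_y^\beta\Pi_\ell(x,y)|\le C_{\alpha\beta}\,\ell^{\,n-1+|\alpha|+|\beta|},\qquad \ell\ge1.
\end{equation}

\smallskip
The third fact is the one that defines $\nu_\ell$.

\smallskip
\noindent\emph{Clustering} (\cite[p.~53]{DG75}). On a Zoll manifold with $T=2\pi$, the operator $e^{-2\pi i(P-\mathfrak a/4)}-I$ belongs to $\Psi^{-1}$. Applying it to $\varphi_j$ gives $|e^{-2\pi i(\lambda_j-\mathfrak a/4)}-1|\le C(1+\lambda_j)^{-1}$. Thus, for $\ell\ge1$,
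\begin{equation}\label{e:cluster}
|\lambda_j-\nu_\ell|\le\tfrac12\quad\Longrightarrow\quad|\lambda_j-\nu_\ell|\le C\ell^{-1}.
\end{equation}
In particular, if $0<\w<1$, then $\Pi_{[\nu_\ell-\w,\nu_\ell+\w]}=\Pi_\ell$ for all large $\ell$.

\section{Ladder operators}\label{s:ladder}

The hypothesis on loops enters only through the next lemma.

\begin{lem}\label{l:symbol}
Suppose that $\mathscr L_N(x_0)$ has measure zero. Then there are $a_k\in C^\infty(S^*M)$ with
\[
a_k\circ\Phi_t=e^{iNt}a_k\quad\text{for all }t,\qquad\qquad \lim_{k\to\infty}\|1-a_k\|_{L^2(S^*_{x_0}M)}=0.
\]
\end{lem}

\begin{proof}
Choose a smooth function $f:M\to(0,1]$ that equals $1$ at $x_0$ and nowhere else. Set
\[
a_k(\rho):=\frac{\int_0^{2\pi}e^{-iNt}f(\gamma_\rho(t))^k\,dt}{\int_0^{2\pi}f(\gamma_\rho(t))^k\,dt}.
\]
Then $a_k$ is smooth and $|a_k|\le1$. The integrands are $2\pi$-periodic and $\gamma_{\Phi_s\rho}(t)=\gamma_\rho(t+s)$, so $a_k\circ\Phi_s=e^{iNs}a_k$.

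Fix $\rho\in S^*_{x_0}M\setminus\mathscr L_N(x_0)$ and $\varepsilon>0$. On the compact set $\{t\in[0,2\pi]:|e^{-iNt}-1|\ge\varepsilon\}$ the geodesic $\gamma_\rho$ avoids $x_0$, so $f\circ\gamma_\rho\le\theta^2$ there for some $0<\theta<1$. On the other hand, $f\circ\gamma_\rho\ge\theta$ on some interval $[0,c]$. Hence
\[
|a_k(\rho)-1|\le\varepsilon+\frac{4\pi\theta^{2k}}{c\,\theta^k}.
\]
Thus $a_k\to1$ almost everywhere on $S_{x_0}^*M$, and dominated convergence finishes the proof.
\end{proof}

Next we show that such a symbol shifts the clusters by $N$ steps.

\begin{lem}\label{l:ladder}
Let $N\in\Z$, and let $A\in\Psi^0$ have a principal symbol satisfying $a\circ\Phi_t=e^{iNt}a$. Then
\[
\sup_{x,y\in M}\big|(\Pi_{\ell+N}A-A\Pi_\ell)(x,y)\big|=O(\ell^{\,n-\frac32}),\qquad \ell\to\infty.
\]
\end{lem}

\begin{proof}
The commutator $[P,A]\in\Psi^0$ has principal symbol $\frac1i\frac{d}{dt}\big|_{t=0}\,a\circ\Phi_t=Na$. Therefore $Q:=[P,A]-NA\in\Psi^{-1}$, and
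\[
(P-\nu_{\ell+N})Au=A(P-\nu_\ell)u+Qu.
\]
Let $u$ lie in the range of $\Pi_\ell$. By \eqref{e:cluster}, the right side has $H^s$ norm at most $C_s\ell^{s-1}\|u\|_{L^2}$. Since $|P-\nu_{\ell+N}|\ge\frac12$ on the range of $I-\Pi_{\ell+N}$, the function $v:=(I-\Pi_{\ell+N})Au$ satisfies $\|v\|_{H^s}\le2C_s\ell^{s-1}\|u\|_{L^2}$. The Sobolev inequality now gives
\[
\|v\|_{L^\infty}\le C\|v\|_{L^2}^{1/2}\|v\|_{H^n}^{1/2}\le C\ell^{\frac n2-1}\|u\|_{L^2}.
\]
Take $u=\Pi_\ell(\cdot,y)$, whose norm is $\Pi_\ell(y,y)^{1/2}=O(\ell^{\frac{n-1}2})$ by \eqref{e:apriori}. We find that the kernel of $(I-\Pi_{\ell+N})A\Pi_\ell$ is uniformly $O(\ell^{n-\frac32})$.

Apply this with $(A^*,-N,\ell+N)$ in place of $(A,N,\ell)$ and take adjoints. The same bound follows for the kernel of $\Pi_{\ell+N}A(I-\Pi_\ell)$. Finally,
\[
\Pi_{\ell+N}A-A\Pi_\ell=\Pi_{\ell+N}A(I-\Pi_\ell)-(I-\Pi_{\ell+N})A\Pi_\ell.\qedhere
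\]
\end{proof}

\section{Proof of Theorem~\ref{t:kernel}}\label{s:kernel}

For a sequence of functions $F_\ell$ defined near $(x_0,x_0)$, write
\[
\|F_\ell\|_*:=\lim_{\delta\to0^+}\limsup_{\ell\to\infty}\ \ell^{1-n}\sup_{x,y\in B(x_0,\delta)}|F_\ell(x,y)|.
\]
This quantity obeys the triangle inequality and is unchanged by a fixed shift of the index $\ell$. We must show that $\|\ell^{-|\kappa|}\partial^\kappa R_\ell\|_*=0$ for every multi-index $\kappa$ in the variables $z=(x,y)$.

\subsection{Periodicity}
We claim that
\begin{equation}\label{e:periodic}
\|\Pi_{\ell+N}-\Pi_\ell\|_*=0.
\end{equation}
Fix $k$, choose $A\in\Psi^0$ with the principal symbol $a_k$ of Lemma~\ref{l:symbol}, and let $B=I-A$. Then
\[
\Pi_{\ell+N}-\Pi_\ell=(\Pi_{\ell+N}A-A\Pi_\ell)+\Pi_{\ell+N}B-B\Pi_\ell.
\]
By Lemma~\ref{l:ladder}, $\|\Pi_{\ell+N}A-A\Pi_\ell\|_*=0$. By Cauchy--Schwarz,
\begin{align*}
|(B\Pi_\ell)(x,y)|^2&\le\Pi_\ell(y,y)\sum_{|\lambda_j-\nu_\ell|\le1}|B\varphi_j(x)|^2,\\
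|(\Pi_{\ell+N}B)(x,y)|^2&\le\Pi_{\ell+N}(x,x)\sum_{|\lambda_j-\nu_{\ell+N}|\le1}|B^*\varphi_j(y)|^2.
\end{align*}
The principal symbols of $B$ and $B^*$ have modulus $|1-a_k|$, and $\|1-a_k\|_{L^2(S_x^*M)}$ is continuous in $x$. So \eqref{e:window} and \eqref{e:apriori} give
\[
\|\Pi_{\ell+N}-\Pi_\ell\|_*\le C\|1-a_k\|_{L^2(S_{x_0}^*M)}.
\]
Here $C$ does not depend on $k$, because the lower order term in \eqref{e:window} disappears as $\ell\to\infty$. Letting $k\to\infty$ proves \eqref{e:periodic}.

\subsection{The mean over a period}
Let $L$ be a fixed positive multiple of $N$. By \eqref{e:periodic},
\[
\Big\|\frac1N\sum_{j=0}^{N-1}\Pi_{\ell+j}-\frac1L\sum_{j=0}^{L-1}\Pi_{\ell+j}\Big\|_*=0.
\]
The second sum is the projector for the interval $I_\ell=(\nu_\ell-\frac12,\nu_\ell+L-\frac12]$. Write $d=d_g(x,y)$. Applying \eqref{e:weyl} at both ends of $I_\ell$, we get
\[
\Big\|\frac1L\sum_{j=0}^{L-1}\Pi_{\ell+j}-\frac1L\int_{I_\ell}\mu^{n-1}\J(\mu d)\,d\mu\Big\|_*\le\frac{2C_0}L.
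\]
By \eqref{e:bessel}, $\J$ and $\J'$ are bounded. Hence, for $\mu\in I_\ell$,
\begin{equation}\label{e:slow}
|\mu^{n-1}\J(\mu d)-\nu_\ell^{n-1}\J(\nu_\ell d)|\le C_L\big(\ell^{n-2}+d\,\ell^{n-1}\big),
\end{equation}
and the right side has $\|\cdot\|_*$ equal to zero. Together these estimates give $\|R_\ell\|_*\le2C_0/L$. As $L$ can be arbitrarily large, $\|R_\ell\|_*=0$.

\subsection{Derivatives}
Near the point $(x_0,x_0)$ we have $d_g(x,y)=|v(x,y)|$, where $v(x,y)\in\R^n$ is the smooth function obtained by writing $\exp_y^{-1}(x)$ in an orthonormal frame. So \eqref{e:bessel} and \eqref{e:apriori} give $|\partial^\kappa R_\ell|\le C_\kappa\ell^{n-1+|\kappa|}$ on a fixed neighborhood of $(x_0,x_0)$, for every $\kappa$.

Suppose that $F_\ell=\ell^{-|\kappa|}\partial^\kappa R_\ell$ satisfies $\|F_\ell\|_*=0$, and let $\eta>0$. Since $|\partial_i^2F_\ell|\le C\ell^{n+1}$, Taylor's formula with step $\eta/\ell$ in the coordinate direction $e_i$ gives
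\[
\ell^{-1}|\partial_iF_\ell(z)|\le\eta^{-1}\big|F_\ell(z+\tfrac\eta\ell e_i)-F_\ell(z)\big|+C\eta\,\ell^{n-1}.
\]
Hence $\|\ell^{-1}\partial_iF_\ell\|_*\le C\eta$ for every $\eta>0$, so this quantity vanishes. Induction on $|\kappa|$ completes the proof. \qed

\section{Proof of Theorem~\ref{t:count}}\label{s:count}

It remains to see that Theorem~\ref{t:kernel} applies at almost every point. The two geometric facts behind this are familiar (see \cite{Ivr16} for subperiodic trajectories and \cite[\S1.8]{SV97} for loops that are not periodic), and we include their proofs.

\begin{lem}\label{l:ae}
Let $M$ be a connected Zoll manifold of dimension $n\ge2$, with any minimal common period $T$. Then $\mathscr L_1(x)$ has measure zero for almost every $x\in M$.
\end{lem}

\begin{proof}
If $\gamma_\rho(t)=\gamma_\rho(0)$ for some $t\notin T\Z$, then either $\rho$ is fixed by $\Phi_{T/q}$ for some integer $q\ge2$, or $\rho$ belongs to the $\sigma$-compact set
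\[
Z:=\{\rho\in S^*M:\ \gamma_\rho(t)=\gamma_\rho(0)\text{ and }\dot\gamma_\rho(t)\ne\dot\gamma_\rho(0)\text{ for some }t\}.
\]
By Fubini's theorem, it suffices to show that these fixed sets and $Z$ have Liouville measure zero.

Averaging a Riemannian metric on $S^*M$ over the flow makes each $\Phi_t$ an isometry. The manifold $S^*M$ is connected and $\Phi_{T/q}$ is not the identity, so its differential at a fixed point is not the identity. In normal coordinates at that point, the fixed set is therefore a proper linear subspace. Thus it has measure zero.

Now let $\gamma$ be a geodesic with $\gamma(s)=\gamma(t)$ and $\dot\gamma(s)\neq\dot\gamma(t)$. These velocities are not opposite. Otherwise $\gamma(s+r)=\gamma(t-r)$ for all $r$, which forces $\dot\gamma(\frac{s+t}2)=0$. So they are linearly independent, and $(s,t)$ is an isolated solution of $\gamma(s)=\gamma(t)$. It follows that $\{s:\Phi_s\rho\in Z\}$ is countable for every $\rho$. Since the Liouville measure $m$ is invariant,
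\[
m(Z)=\int_{S^*M}\int_0^1\mathbf 1_Z(\Phi_s\rho)\,ds\,dm(\rho)=0.\qedhere
\]
\end{proof}

Corollary~\ref{c:ae} follows at once. For Theorem~\ref{t:count}, apply the lemma to each component of $M$. Since $N_0$ divides $N$, we have $T_i\Z\subset\frac TN\Z$, so $\mathscr L_N(x)$ has measure zero for almost every $x\in M$. By Theorem~\ref{t:kernel}, $\ell^{1-n}R_\ell(x,x)\to0$ almost everywhere. These functions are uniformly bounded by \eqref{e:apriori}, so their integrals over $M$ tend to zero. As $\J(0)=(2\pi)^{-n}\vol(\mathbb S^{n-1})$, this is \eqref{e:count}. \qed

\section{The hypothesis on subperiodic loops}\label{s:sharp}

The hypothesis of \cite[Theorem 2]{CGK} is phrased in terms of
\[
K_N^T:=\{\tfrac pqT:\ p,q\in\Z,\ 1\le p<q\le N\}.
\]
It concerns the directions in $S^*_{x_0}M$ whose $\varepsilon$-neighborhood in $S^*M$ passes over $B(x_0,\varepsilon)$ at a time in $[0,T]$ at least $\varepsilon$ away from $K_N^T$. Their measure in $S^*_{x_0}M$ is required to tend to zero with $\varepsilon$. Times near $0$ and $T$ must also be exempted, since otherwise every direction qualifies. A direction that returns to $x_0$ at a time in $(0,T)\setminus K_N^T$ qualifies for all small $\varepsilon$. By Fatou's lemma, the hypothesis therefore implies that
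\begin{equation}\label{e:their}
\{t\in(0,T):\gamma_\rho(t)=x_0\}\subset K_N^T\qquad\text{for almost every }\rho\in S_{x_0}^*M.
\end{equation}

The proof in \cite{CGK} uses that $\sin(\pi Nt/T)$ vanishes at the permitted times, which holds when $q\mid N$. With $K_N^T$ restricted in this way, \eqref{e:their} is exactly the hypothesis of Theorem~\ref{t:kernel}. Without the restriction, \eqref{e:their} still allows us to apply Theorem~\ref{t:kernel} with $N$ replaced by any common multiple of $1,\dots,N$.

Some restriction is needed. Let $M=\mathbb S^2\sqcup\R\mathrm P^2$, with both components of curvature one. Then $T=2\pi$ and $\nu_\ell=\ell+\frac12$. The $\ell$-th cluster contains $(3+(-1)^\ell)\nu_\ell$ eigenvalues, so \eqref{e:count} fails for every odd $N$. At $x_0\in\R\mathrm P^2$ the only return time in $(0,T)$ is $T/2\in K_3^T$, and the hypothesis of \cite{CGK} holds with $N=3$. However, $\Pi_\ell(x_0,x_0)=(1+(-1)^\ell)\nu_\ell/2\pi$, so \eqref{e:kernel} fails for $N=3$.

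The next proposition shows that the same failure occurs on any Zoll manifold that has such loops. Since $K_N^T$ is finite, it implies that \emph{under \eqref{e:their}, the conclusion \eqref{e:kernel} holds if and only if $\mathscr L_N(x_0)$ has measure zero}. The underlying principle, that a positive measure of loops of one length is visible at order $\lambda^{n-1}$, is Safarov's \cite{Saf88}.

\begin{prop}
Suppose that \eqref{e:kernel} holds at $x_0$ with $\alpha=\beta=0$, and let $\tau\notin\frac TN\Z$. Then $E:=\{\rho\in S^*_{x_0}M:\gamma_\rho(\tau)=x_0\}$ has measure zero.
\end{prop}

\begin{proof}
Take $T=2\pi$. Subtracting \eqref{e:kernel} at $\ell$ from \eqref{e:kernel} at $\ell+1$ and using \eqref{e:slow}, we recover \eqref{e:periodic}. Use normal coordinates at $x_0$, and let $\chi$ be a cutoff to the chart with $\chi(x_0)=1$. Put $u:=e^{i\tau P}\delta_{x_0}$, and for $\psi\in\mathscr S(\R^n)$ put $\psi_h(x):=\chi(x)\psi(x/h)$. We first show that
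\begin{equation}\label{e:blowup}
\lim_{h\to0^+}\langle u,\psi_h\rangle=0.
\end{equation}

Fix $K>1$ and expand $u=\sum_\ell\Pi_\ell u$. Since $\|\Pi_\ell u\|_{L^2}=O(\ell^{\frac{n-1}2})$, the terms with $\ell>K/h$ contribute at most
\[
C\Big(\sum_{\ell>K/h}\ell^{-n-1}\Big)^{1/2}\|\psi_h\|_{H^n}\le CK^{-n/2}.
\]
By \eqref{e:apriori} and \eqref{e:cluster}, $\Pi_\ell u=e^{i\tau\nu_\ell}\Pi_\ell(\cdot,x_0)+O(\ell^{n-2})$ uniformly on $M$. As $\|\psi_h\|_{L^1}=O(h^n)$, the other terms contribute $S+O_K(h)$, where
\[
S:=\sum_{1\le\ell\le K/h}e^{i\tau\nu_\ell}c_\ell,\qquad c_\ell:=\langle\Pi_\ell(\cdot,x_0),\psi_h\rangle=O(h^n\ell^{n-1}).
\]
Shifting the index by $N$ gives
\[
(e^{-iN\tau}-1)S=\sum_{1\le\ell\le K/h}e^{i\tau\nu_\ell}(c_{\ell+N}-c_\ell)+O_K(h).
\]
The right side tends to zero with $h$, by \eqref{e:periodic} and because $\psi_h$ has $L^1$ norm $o(h^n)$ outside any fixed ball about $x_0$. Since $e^{-iN\tau}\ne1$, we get $S\to0$. Letting $K\to\infty$ proves \eqref{e:blowup}.

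Extend $\Phi_t$ homogeneously to $T^*M\setminus0$. The operator $e^{i\tau P}$ is a classical elliptic Fourier integral operator of order zero associated with $\Phi_{-\tau}$ \cite[\S1]{DG75}. So $u$ is a Lagrangian distribution on $\Lambda:=\Phi_{-\tau}(T^*_{x_0}M\setminus0)$, of the same order as $\delta_{x_0}$ and with nowhere vanishing principal symbol. Note that $\Lambda\cap T_{x_0}^*M=\R_+E$.

Suppose that $E$ has positive measure, and let $\xi_0\in\R_+E$ be a point of density of this cone. Any smooth function vanishing on $\Lambda$ then has zero $\xi$-gradient at $(x_0,\xi_0)$, so $\Lambda$ is tangent to the fiber there. In a conic neighborhood of this point we can therefore write $\Lambda=\{(H'(\xi),\xi)\}$, with $H$ real and homogeneous of degree one. Moreover $H(\xi)=\langle H'(\xi),\xi\rangle=0$ on $\R_+E$ near $\xi_0$. If $\chi$ has small enough support, \cite[Proposition 25.1.3]{Hor85} gives
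\[
\langle u,\chi e^{-i\langle\cdot,\xi\rangle}\rangle=e^{-iH(\xi)}\big(s(\xi)+O(|\xi|^{-1})\big)
\]
in an open cone about $\xi_0$, where $s$ is smooth and homogeneous of degree zero and $s(\xi_0)\ne0$. Let $\phi\ge0$ be a bump function supported in this cone with $\phi(\xi_0)>0$, and take $\psi(x)=\int e^{-i\langle x,\xi\rangle}\overline{s(\xi)}\phi(\xi)\,d\xi$. By the Riemann--Lebesgue lemma on each ray where $H\neq0$,
\[
\langle u,\psi_h\rangle=\int e^{-iH/h}|s|^2\phi\,d\xi+O(h)\longrightarrow\int_{\{H=0\}}|s|^2\phi\,d\xi>0.
\]
This contradicts \eqref{e:blowup}.
\end{proof}

\end{document}
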